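# Rigorous bounds for the disordered three-color quantum Ashkin-Teller chain at strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the disordered three-color quantum Ashkin-Teller chain at strong inter-color coupling, where Monte Carlo simulations could not identify the critical behavior. For binary disorder, we prove that its gaps and surface order parameters obey two-sided bounds given by two different random Ising chains, one for products of two colors and one for the product of all three. The bounds hold for every length and disorder realization. In the strong-disorder limit they fix the critical behavior. Both sectors have tunneling exponent $\psi=1/2$, and their Griffiths exponents have a finite ratio. The surface magnetization exponent varies continuously with the disorder distribution, and we obtain it in closed form. These results contradict the strong-coupling fixed point predicted by earlier renormalization group calculations. We also prove that, contrary to the same calculations, a product phase occurs on the self-dual line for every even number of colors.

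## I. Introduction

Quenched disorder removes first-order transitions in low dimensions, in both classical and quantum systems [1]. The theorems that establish this do not say what takes their place. A standard testing ground is the $N$-color quantum Ashkin-Teller chain, whose clean transition is discontinuous for $N\ge3$.

For weak inter-color coupling, the strong-disorder renormalization group predicts the critical behavior of the random transverse-field Ising chain [2,3]. For strong coupling, it predicts a different fixed point with stronger singularities [4,5]. Numerical work supports a continuous transition [6,7]. Ibrahim and Vojta [8] confirmed the Ising exponents at weak coupling by Monte Carlo simulations. At strong coupling they saw activated scaling, but they had to leave the universality class open.

Here we treat the strong-coupling regime analytically, for the binary type of disorder used in Ref. [8]. We compare the interacting chain with free-fermion chains and control the error at every length. The critical behavior turns out to be governed by two correlated random walks. It matches neither the Ising chain nor the fixed point of Refs. [4,5]. The bounds hold at finite parameters, whereas the exponents are established in the strong-disorder limit specified in Sec. III A.

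The closest precedent is the work of Roberts and Motrunich [9]. They showed that two noninteracting Majorana chains with locally correlated couplings have continuously varying exponents, set by the survival of a two-dimensional walk. They conjectured the same mechanism for the interacting XYZ chain. We derive such a description from an interacting Hamiltonian and compute the correlation between the walks.

Section II introduces the model, the existing predictions and a graphical representation. Section III states and proves our results. Section IV discusses their implications and limits.

## II. Model and theory

### A. Quantum Ashkin-Teller chain

We refer to both fields and bonds as *links* and set

$$e^\alpha_{2i-1}=\sigma^x_{\alpha,i},\qquad e^\alpha_{2i}=\sigma^z_{\alpha,i}\sigma^z_{\alpha,i+1}.$$

Odd links are thus fields, and even links are bonds. The Hamiltonian is

$$H=-\sum_{k=1}^{n}\Big[J_k\sum_\alpha e^\alpha_k+K_k\sum_{\alpha<\alpha'}e^\alpha_ke^{\alpha'}_k\Big],\tag{1}$$

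with positive coefficients and inter-color couplings $\epsilon_k=K_k/J_k$. There are three colors except in Sec. III E. The *open* chain has $n=2L-1$. The *pinned* chain has $n=2L$, so that its last site $L+1$ carries no field. In both cases we append links $0$ and $n+1$ with zero coefficients.

For $r=1,2,3$, let $O^{(r)}_i=\prod_{\alpha\le r}\sigma^z_{\alpha,i}$. We consider two observables.

The gap $\Delta_r$ is the lowest excitation energy of the open chain among states in which exactly the first $r$ parities $\prod_i\sigma^x_{\alpha,i}$ are odd. By the Perron-Frobenius theorem in the $\sigma^x$ basis, $O^{(r)}_1$ connects the ground state to this level. Hence $\Delta_r$ is the decay rate of the imaginary-time autocorrelation of $O^{(r)}_1$.

The surface order parameter is the ground-state average $m_r=\langle O^{(r)}_1O^{(r)}_{L+1}\rangle$ in the pinned chain. In particular, $m_1$ is the surface magnetization.

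Every Trotter factor of (1) is a ferromagnetic classical weight or a limit of such weights. Griffiths' inequalities [10] therefore show that $m_r$ decreases with $L$ and that

$$m_1\ge m_2m_3,\qquad \Delta_1\le\Delta_2+\Delta_3 .\tag{2}$$

### B. Renormalization group predictions

For $\epsilon<\epsilon_c\approx1.281$, the colors are predicted to decouple [3]. The Ising results $\ln(1/\Delta)\sim L^{1/2}$ at criticality and $z\propto1/|\delta|$ at distance $\delta$ from criticality then apply. The surface magnetization exponent is $\beta_s=1$ [2,11].

For large $\epsilon$, the recursions of Refs. [4,5] multiply the values of $\epsilon$ whenever two clusters merge. Thus $\ln\epsilon$ grows like the cluster moment, whose exponent is the golden mean $\phi$. Each decimation also leaves behind a two-level system, taken to be inert, whose splitting is suppressed by the renormalized $\epsilon$.

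The predicted density of these levels below energy $E$ is $[\ln(1/E)]^{-2/\phi}$ at criticality. In the Griffiths phases it is $E^{1/(z+Az^\phi)}$. The levels left by site decimations reverse all three parities, so in a finite critical or paramagnetic chain these predictions mean

$$\ln(1/\Delta_3)\sim L^{\phi/2},\qquad z_3/z_2-1\propto|\delta|^{1-\phi}.\tag{3}$$

Here $z_r$ is defined by $\Delta_r\sim L^{-z_r}$. Both prefactors grow like the logarithm of the bare $\epsilon$. The same calculations exclude a product phase on the self-dual line for all $N>2$.

### C. Quantum-to-classical mapping

We use a continuous-time random-cluster expansion of the type described in Ref. [12]. Up to a constant, $-H$ is a sum of two kinds of projectors:

- $(1+e_k^\alpha)/2$ with coefficient $2J_k$;
- $(1+\sum_{\alpha<\alpha'}e_k^\alpha e_k^{\alpha'})/4$ with coefficient $4K_k$.

Expanding $\mathrm{Tr}\,e^{-L_tH}$ places Poisson *marks* with these rates along periodic imaginary time. We call them *single* and *pair* marks, respectively. Marks on bonds are *bridges*, and marks on fields are *cuts*.

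Write $\sigma^z_\alpha=(-1)^{s_\alpha}$ with $s\in\mathbb Z_2^3$. As in Ref. [5], we separate the triple product from the pair products:

$$s=u\,(1,1,1)+v,\qquad u=s_1+s_2+s_3,$$

where $v$ is one of the four vectors of even weight. Then $O^{(3)}=(-1)^u$, $O^{(2)}=(-1)^{v_1+v_2}$ and $O^{(1)}=(-1)^{u+v_1}$.

A spin configuration is *compatible* if it is constant in time between cuts and obeys the following rules. Here $\nabla$ denotes the difference across the mark.

| Mark | Rule |
|---|---|
| pair bridge | $\nabla v=0$ |
| pair cut | $\nabla u=0$ |
| single bridge of color $\alpha$ | $\nabla u=\nabla v_\alpha$ |
| single cut of color $\alpha$ | $(\nabla u,\nabla v)=(0,0)$ or $(1,a_\alpha)$ |

The vector $a_\alpha$ has a zero in position $\alpha$ and ones elsewhere.

The weight of a set of marks is the number of compatible configurations, times $1/4$ per pair cut and $1/2$ per single cut. Compatible configurations form a group. The correlation of $O^{(r)}$ at two space-time points is therefore the probability that its two values agree in *every* compatible configuration. This event is increasing in the bridges and decreasing in the cuts.

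Adding a pair mark multiplies the weight by a factor in $[1/4,1]$. For a single mark the factor lies in $[1/2,1]$. Consider the reversible dynamics in which marks die at unit rate, are proposed at their Poisson rates, and are accepted with probability equal to this factor. Always using the smallest or the largest acceptance probability gives Poisson processes that enclose the true marks.

Every correlation therefore lies between its values in two models with *independent* marks. In these models a link is either

- *thin*, with pair rate $K_k$ and single rate $J_k$ per color, or
- *thick*, with rates $4K_k$ and $2J_k$.

In the *lower model*, bonds are thin and fields are thick. In the *upper model*, the roles are exchanged.

## III. Bounds and critical behavior

### A. Overview

Let $K_k\in\{1,\lambda\}$ with $\lambda=e^{-D}$ and $D\ge1$. We call a link *strong* if $K_k=1$. All other links, including $0$ and $n+1$, are *weak*.

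For a weak link $1\le k\le n$, let $k'<k<k''$ be the nearest weak links and put $\ell_k=k''-k'$. We call $k$ *screened* if $k'$ or $k''$ has the same parity as $k$. For strong links, put $\ell_k=1$. The two sets of effective Ising couplings are

$$w^{(2)}_k=K_k,\qquad w^{(3)}_k=\begin{cases}\lambda J_k,&k\text{ screened},\\ J_k,&\text{otherwise}.\end{cases}\tag{4}$$

For any positive sequence $w$, define

$$\Delta[w]=\min_{i\le j\text{ odd}}\frac{w_iw_{i+2}\cdots w_j}{w_{i+1}w_{i+3}\cdots w_{j-1}},\qquad
m[w]=\Big[1+\sum_{j=1}^L\prod_{i=1}^j\frac{w_{2i-1}^2}{w_{2i}^2}\Big]^{-1/2}.$$

Such expressions are familiar from the Ising chain [11,13]. Let $w^\pm$ be obtained from $w$ by multiplying each bond by $e^{\pm C\ell_k}$ and each field by $e^{\mp C\ell_k}$. The letter $C$ denotes numerical constants that may change from line to line.

**Theorem 1.** *There are numerical constants $C$ and $y_0$ with the following property. Suppose that $\epsilon\ge\lambda^{-y_0}$ and $\epsilon\le\epsilon_k\le\epsilon/\lambda$. For every $L$, every arrangement of weak links, and $r=2,3$ with $w=w^{(r)}$,*

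$$\Delta[w^+]/L\le\Delta_r\le\Delta[w^-],\qquad m[w^-]\le m_r\le m[w^+].\tag{5}$$

*For either choice of $w$, the two bounds involving $w^+$ also hold for $\Delta_1$ and $m_1$.*

Since $\sum_k\ell_k\le3(n+1)$, the logarithmic error is of order one per link. It does not depend on $D$ or $\epsilon$.

Now let the links be independent. Bonds are strong with probability $c+\delta$ and fields with probability $c-\delta$, where $0<c<1$ is fixed. For uniform $\epsilon_k=\epsilon$, the chain is self-dual at $\delta=0$. Put $b=1/(1+c)$ and

$$\begin{pmatrix}\Sigma_{22}&\Sigma_{23}\\ \Sigma_{23}&\Sigma_{33}\end{pmatrix}=c(1-c)\begin{pmatrix}1&2+b^2\\2+b^2&4+4b^2+b^3\end{pmatrix}.\tag{6}$$

**Theorem 2.** *The following statements hold uniformly in $\epsilon\ge\lambda^{-y_0}$. In (a)–(c), $\epsilon_k=\epsilon$.*

*(a) Critical gaps. Let $\delta=0$ and $L\to\infty$ with $L/D^2\to0$. Then*

$$\frac{\big(-\ln\Delta_2,\,-\ln(\epsilon\Delta_3)\big)}{D\sqrt{2L}}\ \Longrightarrow\ \Big(\max_{0\le t\le t'\le1}[W_r(t')-W_r(t)]\Big)_{r=2,3},$$

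*where $(W_2,W_3)$ is a Brownian motion with covariance (6).*

*(b) Griffiths phase. Let $\delta<0$ and take $L\to\infty$ first. With probability tending to one, $\ln(1/\Delta_r)/\ln L$ lies within a factor $1+o(1)$ of*

$$z_2=\frac{c(1-c)D}{2|\delta|},\qquad z_3=\frac{4+4b^2+b^3}{2+b^2}\,z_2 .\tag{7}$$

*Here $o(1)$ refers to $\delta\to0$ with $D|\delta|\to\infty$.*

*(c) Surface exponents. Take $L\to\infty$, then upper or lower limits as $D\to\infty$, and then $\delta\to0^+$. The disorder averages of $m_2$ and $m_3$ are $\delta^{1+o(1)}$. That of $m_1$ is $\delta^{\beta_s+o(1)}$, with*

$$\beta_s=\Big[1-\frac1\pi\arctan\frac{\sqrt c}{3+4c+2c^2}\Big]^{-1}.\tag{8}$$

*(d) Phases. Fix a large $D$, and let $\epsilon_k$ on fields be $\lambda^{-\eta}$ times its value on bonds. In the semi-infinite chain, all four combinations of vanishing and nonvanishing $m_2$ and $m_3$ occur within a distance $O(1/D)$ of $(\delta,\eta)=(0,0)$.*

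For the concentration $c=1/2$ used in Ref. [8], these formulas give $z_3/z_2=82/33$ and $\beta_s\approx1.042$.

We first develop the comparison method at weak coupling, where it is simplest. Theorem 1 is proved in Sec. III C and Theorem 2 in Sec. III D.

### B. Weak coupling regime

Divide time into slabs of duration $T$, and let $L_t\to\infty$ through multiples of $T$. In each of the two independent models, we will choose variables $A_k\in\{0,1\}$ that depend only on the marks in one slab. Set

$$X_k=\begin{cases}A_k,&k\text{ thick},\\ A_k(1-A_{k-1})(1-A_{k+1}),&k\text{ thin}.\end{cases}\tag{9}$$

These variables define bond percolation on the square lattice formed by the sites at the slab boundaries. The spatial edge $(i,i+1)$ at the start of a slab is open if and only if $X_{2i}=1$. The temporal edge of site $i$ across the slab is closed if and only if $X_{2i-1}=1$. By (9), adjacent links never both have $X=1$.

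**Lemma 1.** *The bounds (5) hold for given $r$, $w$ and $\ell_k\ge1$ under the following two conditions.*

*(i) In the lower model, $O^{(r)}$ is constant on lattice clusters in every compatible configuration. In the upper model, every cluster admits a compatible configuration with $O^{(r)}=-1$ on that cluster and $+1$ at all other lattice points.*

*(ii) In both models, the $A_k$ can be coupled to independent Bernoulli variables $B_k$, with $A_k\ge B_k$ on thin links and $A_k\le B_k$ on thick links, such that*

$$P(B_k=1)\le\tfrac18,\qquad e^{-C\ell_k}\le\frac{P(B_k=1)}{Tw_k}\le e^{C\ell_k}.$$

*The bounds involving $w^+$ use only the upper model.*

*Proof.* By (i), each correlation lies between the connection probabilities of the two lattices.

On a thick link, write $B_k=B_k'\xi_k\xi'_k$, where $\xi_k,\xi'_k$ are independent fair coins and $P(B'_k=1)=4P(B_k=1)$. Then $X_k\le B'_k$ on thick links, and $X_k\ge B_k(1-\xi'_{k-1})(1-\xi_{k+1})$ on thin links. These bounding variables are independent. We may thus replace the $X_k$ by independent variables with probabilities $\pi_k\le1/2$ that are within factors $e^{C\ell_k}$ of $Tw_k$.

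Next, consider the one-color transfer matrix

$$\mathcal T=\mathcal T_e^{1/2}\mathcal T_o\mathcal T_e^{1/2},\qquad \mathcal T_{e,o}=\exp\sum_{k\text{ even, odd}}\theta_ke_k .$$

Expanding $e^{\theta e}\propto1+x(1+e)/2$ with $x=e^{2\theta}-1$ gives its random-cluster model on the same lattice. The conditional odds of $X_k=1$ are either $x_k$ or $x_k/2$.

Choose $x_k=\pi_k/(1-\pi_k)$ on thin links and twice that value on thick links. Revealing the variables one at a time then bounds each percolation model, in the required direction, by an Ising model. Its couplings $\theta_k<1$ are within constant factors of $\pi_k$.

It remains to solve this Ising model. Introduce Majorana operators with $e_k=i\gamma_k\gamma_{k+1}$ and $\sigma^z_1=\gamma_1$. Conjugation by $\mathcal T_{e,o}^{1/2}$ acts on them through Hermitian matrices $R_{e,o}$. These consist of blocks $\cosh\theta_k+\sigma^y\sinh\theta_k$ on the pairs $(k,k+1)$.

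With $F=R_oR_e$, the single-particle energies $\omega$ are determined by the eigenvalues $e^{\pm\omega}$ of $F^\dagger F$. Hence $\sinh(\omega/2)$ are the singular values of

$$M=\tfrac12\big[F-(F^\dagger)^{-1}\big]=\tfrac12\big[R_oR_e-R_o^{-1}R_e^{-1}\big].$$

The only nonzero entries of $M$ are at $(k,k+1)$ and $(k+1,k)$. Their moduli lie between $\sinh\theta_k$ and $\cosh(1)\sinh\theta_k$.

For the open chain, $M$ splits into two bidiagonal $L\times L$ blocks with the odd links on the diagonal. Up to phases, the nonzero entries of their inverses are the reciprocals of the alternating products in $\Delta[\cdot]$. The norm of an $L\times L$ matrix lies between its largest entry in modulus and $L$ times that value. Comparing decay rates gives the gap bounds. The factor $T$ cancels because $\Delta[Tw]=T\Delta[w]$.

For the pinned chain, the kernel of $M$ gives a normalized zero mode $\Psi=\sum_j\zeta_j\gamma_{2j+1}$. The ratios $|\zeta_j/\zeta_{j-1}|$ are within constant factors of $\theta_{2j-1}/\theta_{2j}$. The conserved spin $\sigma^z_{L+1}\propto\gamma_1\cdots\gamma_{2L+1}$ equals $\pm\Psi$ on the ground states. The surface magnetization is therefore $|\zeta_0|$, which gives the bounds on $m_r$. ∎

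As a first application, take arbitrary positive coefficients with $\epsilon_k\le\epsilon$, and set $1/T=200\max_k(J_k+K_k)$. On thin links, let $A_k$ indicate a single mark of color 1. On thick links, let it indicate any mark.

In the lower model, $s_1$ is constant on clusters. In the upper model, set $s=(1,0,0)$ on one cluster and $s=0$ elsewhere, with the jumps placed at cuts of color 1. By (9), every bridge then has $\nabla s=0$. Condition (ii) holds with $B_k=A_k$.

Thus (5) holds for $r=1$ and $w_k=J_k$, with $\ell_k$ replaced by $\ln(3+\epsilon)$. For binary disorder with $\epsilon$ fixed and $D\to\infty$, the arguments of Sec. III D show that $\Delta_1$ and $m_1$ obey the $r=2$ statements of Theorem 2(a)–(c). These are the Ising laws, in agreement with the weak-coupling simulations [8].

### C. Strong coupling regime

The error just obtained grows like $\ln\epsilon$. To prove Theorem 1, we remove this growth by treating $v$ and $u$ on separate time scales.

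**Pair products.** Take $T=1/200$. On thin links, let $A_k$ indicate a pair mark. On thick links, let it indicate any mark.

In the lower model, $v$ is constant on clusters. In the upper model, take $u=0$ everywhere, $v=(1,0,1)$ on one cluster and $v=0$ elsewhere, with the jumps at pair cuts. This reverses both $O^{(2)}$ and $O^{(1)}$ on that cluster. Lemma 1 applies with $w=w^{(2)}$.

**Triple product.** Take $T=\epsilon/200$. In either model, draw a vertical *line* for each thick link and call its marks *breaks*. Draw each mark on a thin link $k$ as a *rung* between lines $k\pm1$. In the lower model the lines are the sites. In the upper model they run between the sites, so this picture is the planar dual.

The two ends of a rung are its attachment points. The two ends of a break are the points just above and below it. Call a single mark *shorted* if its ends are joined, inside the slab, by a path of line segments and pair rungs that meets no break. Define

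- $A_k=1$ on a thin link if the slab contains a shorted single rung on $k$;
- $A_k=1$ on a thick link if the slab contains an unshorted single break on $k$.

We first verify (i). In the lower model, a shorting path forces $\nabla v=0$ at the mark. The rules of Sec. II C then force $\nabla u=0$, for bridges and cuts alike. Pair cuts never change $u$. Hence $u$ is constant on lattice clusters.

In the upper model, a simple shorting path and its mark form a closed curve. This curve crosses site lines only at pair cuts or at the mark itself, and it crosses no other bridge. Adding a constant to $v$ inside the curve therefore changes $\nabla v$ at this mark by any desired amount and affects no other constraint.

Now set $u=1$ on one cluster and $u=0$ at the other lattice points. Place each required jump at a shorted single cut, and start from $v=0$. By (9), all unshorted single bridges have $\nabla u=0$. Every violated constraint thus belongs to a shorted mark, and we repair it with that mark's curve. Since $v$ remains zero at the slab boundaries, both $O^{(3)}$ and $O^{(1)}$ are reversed on exactly the chosen cluster.

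To verify (ii), we need three steps.

*Step 1: local tests.* Call a unit time interval a *passage* between links $i<j$ if, strictly between them, every strong thin link has a pair rung and no strong thick link has a pair break. Its probability is at least $e^{-4(j-i)}$.

A single mark on link $k$ at time $\tau$ is tested as follows, using pair marks only.

1. **Weak unscreened thin links with $\ell_k\le D$.** Here $k'$ and $k''$ are lines. We require that $[\tau,\tau+1]$ be a passage between them. For some integer $1\le j\le1/\lambda$, we require that $[\tau+j,\tau+j+1]$ also be a passage and contain a pair rung on $k$. Finally, $k'$ and $k''$ must have no pair break during $[\tau,\tau+2/\lambda]$. These three conditions are independent, so the test succeeds with probability at least $e^{-C\ell_k}$.

2. **All other thin links.** During $[\tau,\tau+1]$, we require a pair rung on $k$ and no pair break on $k\pm1$. The success probability is at least $K_k/C$.

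3. **Screened thick links with $\ell_k\le D$.** Choose $\bar k\in\{k',k''\}$ with the same parity as $k$. Counting unit intervals forward and backward from $\tau$, let $j_+$ and $j_-$ be the indices of the first passages between $k$ and $\bar k$. We require $j_\pm\le1/\lambda$ and no pair break on $k$ or $\bar k$ during $[\tau-j_-,\tau+j_+]$. Markov's inequality and the total break rate $8\lambda$ bound the *failure* probability by $9\lambda\,\mathbb E(j_++j_-)\le18\lambda e^{4\ell_k}$.

Marks on the remaining thick links are not tested.

Each test uses a *window*. It consists of the links $[k',k'']$, or $[k-1,k+1]$ in case 2, during the times within $2/\lambda$ of $\tau$. The window of an untested mark is the mark itself.

Call a tested mark *spoiled* if its window leaves the slab or meets the window of another single mark. An unspoiled mark that passes its test is shorted.

*Step 2: independent tests.* Sample the single marks first. Give each tested mark a private, independent sample of pair marks in its window. The windows of unspoiled marks are disjoint. We may therefore use their private samples as the actual pair marks and fill the rest of the slab independently.

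On thin links, let $Y_k$ indicate that some single mark passes its private test. On thick links, let it indicate that some single mark fails or is untested. The $Y_k$ are independent. If $Z_k$ indicates a spoiled mark on $k$, then

$$A_k\ge Y_k(1-Z_k)\ \text{ (thin)},\qquad A_k\le\max(Y_k,Z_k)\ \text{ (thick)}.\tag{10}$$

Step 1 gives $P(Y_k=1)\ge e^{-C\ell_k}Tw^{(3)}_k$ on thin links and $P(Y_k=1)\le e^{C\ell_k}Tw^{(3)}_k$ on thick links. For $\ell_k>D$, these estimates use $\lambda>e^{-\ell_k}$. In all cases, $P(Y_k=1)\le6J_kT\le0.03$.

*Step 3: spoiled marks.* Condition on all the $Y_k$. The single marks of different links remain independent, their times remain independent and uniform, and their numbers have bounded second moments. A window can meet the windows of only $O(D)$ links. Hence

$$P(Z_k=1\mid Y)\le\frac{CD}{\lambda\epsilon}.$$

Call two tested links *neighbors* if their $Z$ variables depend on the marks of a common link. Each window spans $O(D)$ links, of which at most three are weak. Each link therefore has $O(D)$ neighbors, of which only $O(1)$ are weak.

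Put $q_k=1/4$ on thin links and $q_k=\lambda^3/100$ on tested thick links. For a sufficiently large numerical constant $y_0$,

$$P(Z_k=1\mid Y)\le q_k\prod_{j\text{ neighbor of }k}q_j ,\tag{11}$$

because the right side is at least $e^{-CD}$.

We now use the argument of Liggett, Schonmann and Stacey [14]. Let $Z'_k$ be the maximum of $Z_k$ and an independent Bernoulli variable of mean $q_k$. We claim that $Z_k=1$ has conditional probability at most $q_k$, given any set of other $Z'_j$.

Proceed by induction on the size of that set. Conditioning on non-neighbors has no effect. Each neighbor then takes its prescribed value with conditional probability at least $\min\{q_j,(1-q_j)^2\}=q_j$. Dividing (11) by these factors proves the claim.

The $Z_k$ are thus dominated by independent variables of means $2q_k$. Their law does not depend on $Y$, so they are also independent of $Y$. Insert them into (10), and note that $q_k\le2Tw^{(3)}_k$ on screened thick links. After lowering thin probabilities or raising thick ones where needed, we obtain (ii). Lemma 1 now completes the proof of Theorem 1. ∎

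### D. Critical behavior

We now prove Theorem 2. Let $x^{(2)}_k$ be 0 on strong links and 1 on weak links. Let $x^{(3)}_k$ be the same, except that it equals 2 on screened links. Define the walks

$$S_r(j)=\sum_{k=1}^j(-1)^{k+1}x_k^{(r)}.$$

For uniform $\epsilon$, Eq. (4) gives

$$\begin{aligned}-\ln\Delta[w^{(r)}]&=(r-2)\ln\epsilon+D\max_{i\le j\text{ odd}}\,[S_r(j)-S_r(i-1)],\\ m[w^{(r)}]^{-2}&=\sum_{j=0}^L\lambda^{2S_r(2j)}.\end{aligned}\tag{12}$$

The right end of the chain affects the screening of only the last weak link, which is immaterial below.

Group successive weak links into maximal *streaks* of equal parity. Summing over the number of intervening strong links shows that a streak of fields ($+$) or bonds ($-$) continues with probability

$$a_\pm=\frac{(c\pm\delta)(1-c\pm\delta)}{1-c^2+\delta^2}.$$

A streak of size $p$ changes $S_2$ by $\pm p$. Its links are screened unless $p=1$, so it changes $S_3$ by $\pm f(p)$, where $f(p)=2p-\mathbb 1_{p=1}$.

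Define a *cycle* to run from the start of one field streak to the start of the next. Cycles are independent and identically distributed, and their lengths have exponential tails. Their increments are

$$(p,f(p))-(p',f(p')),$$

with independent geometric variables $p$ and $p'$.

At $\delta=0$, we have $a_\pm=a=1-b$, and the mean cycle length is $2(1+c)/(1-c)$. Moreover,

$$\mathrm{Var}\,p=a/b^2,\qquad \mathrm{Cov}(p,\mathbb 1_{p=1})=-a,\qquad \mathrm{Var}\,\mathbb 1_{p=1}=ab .$$

The covariance per link is therefore (6). For general $\delta$, the means $\mathbb Ep=1/(1-a_+)$ and $\mathbb Ep'=1/(1-a_-)$ give the drifts per link,

$$d_2=\delta,\qquad d_3=[2+(1-a_+)(1-a_-)]\,\delta .\tag{13}$$

**Part (a).** By Theorem 1, the first line of (12) gives $-\ln\Delta_r$ up to an error $O(L)=o(D\sqrt L)$. Donsker's theorem for the cycles, together with the law of large numbers for their lengths, gives the stated limit.

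**Part (b).** We use the following classical result [15]. Suppose that independent, identically distributed steps $U$ have negative mean and satisfy $\mathbb Ee^{\kappa U}=1$ for some $\kappa>0$, with exponential moments finite near $\kappa$. Then the largest sum of consecutive steps among the first $t$, divided by $\ln t$, tends to $1/\kappa$ in probability.

By (5) and (12), $D^{-1}\ln(1/\Delta_r)$ lies between two such maxima. Their steps are the cycle increments of $S_r$, plus or minus $C/D$ times the cycle length. Incomplete cycles and the factor $L$ in (5) contribute $O(\ln L)$, uniformly for small $\delta$.

As $\delta\to0$ with $D|\delta|\to\infty$, expanding $\mathbb Ee^{\kappa U}$ to second order gives

$$\kappa=\frac{2|d_r|}{\Sigma_{rr}}\,[1+o(1)]$$

for both signs. The $O(\ln L)$ terms are negligible compared with $\kappa^{-1}\ln L$. Equations (6) and (13) now yield (7).

**Part (c).** For $\delta>0$, both walks grow linearly and $\sum_{k\le j}\ell_k=O(j)$ almost surely. Let $D\to\infty$ and use (2), (5) and (12).

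- If $S_r(2j)<0$ for some $j$, then $m_r\to0$ and $m_1\to0$.
- If $S_r(2j)>0$ for all $j\ge1$, then $m_r\to1$. If this holds for both walks, then $m_1\to1$.

Within a cycle, each walk first rises and then falls. Survival requires the first weak link to be a field, and link 1 is weak with probability bounded away from zero. Up to constants, the limiting average of $m_1$ thus lies between the probabilities that the cycle walk stays forever in the open and in the closed positive quadrant.

At $\delta=0$, the two coordinates have correlation coefficient

$$\rho=\frac{2+b^2}{\sqrt{4+4b^2+b^3}}<1 .$$

Denisov and Wachtel [16] proved that such a walk stays in the quadrant for $t$ steps with probability asymptotic to a constant times $t^{-\beta_s/2}$, where $\beta_s=\pi/\arccos(-\rho)$. Conditioned on survival, its position divided by $\sqrt t$ has a limit law with positive density in the quadrant. Their assumptions hold because our steps have all moments. The constant is positive because the steps $(p-1,2p-1)$ reach arbitrarily deep into the quadrant.

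Take $t=\lceil\delta^{-2}\rceil$. Since $a_\pm-a=O(\delta)$, every fixed positive or negative moment of the likelihood ratio between the $t$-step laws at $\delta$ and at $0$ is $[1+O(\delta^2)]^t=O(1)$. By Hölder's inequality, an event of probability $\delta^{\beta_s+o(1)}$ under one law has the same exponent under the other. Survival up to time $t$ gives the upper bound.

For the lower bound, require in addition that both coordinates exceed $h/\delta$ at time $t$, for a large constant $h$. This leaves the exponent unchanged. The exponential martingale bounds the probability that a coordinate ever falls by $h/\delta$ afterwards by $e^{-\kappa h/\delta}$, with $\kappa$ of order $\delta$. This is below $1/4$ for large $h$.

The survival probability is therefore $\delta^{\beta_s+o(1)}$. The identity

$$\frac{\sqrt{1-\rho^2}}{\rho}=\frac{\sqrt c}{3+4c+2c^2}$$

gives (8). The same argument on a half-line, where survival decays like $t^{-1/2}$, gives the exponent 1 for $m_2$ and $m_3$.

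**Part (d).** For $|\eta|\le1$, Theorem 1 still applies, and $d_3$ increases by $\eta/2$. By (5) and the law of large numbers, almost surely $m_r>0$ if $d_r>C/D$, and $m_r=0$ if $d_r<-C/D$. The parameters $\delta$ and $\eta$ control the two drifts independently. ∎

The four phases are the paramagnet, the Baxter phase, a phase with only pair products ordered, and a phase with only the triple product ordered. By (2) and Theorem 1, $m_1$ is nonzero only in the Baxter region.

### E. Even numbers of colors

A product phase on the self-dual line is known for two colors [17]. The same construction shows that it is not special to that case.

**Theorem 3.** *Let $N$ be even and $0<\lambda\le1$. Suppose that $\lambda\le K_k\le1$ and $J_k\le1/\epsilon$, with $\epsilon$ sufficiently large in terms of $N$ and $\lambda$. In the ground state of every open chain,*

$$\Big\langle\prod_{\alpha=1}^N\sigma^z_{\alpha,i}\sigma^z_{\alpha,j}\Big\rangle\ge\tfrac12,\qquad \langle\sigma^z_{1,i}\sigma^z_{1,j}\rangle\le2^{-|i-j|}.$$

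*Proof.* Use a separate projector $(1+e_k^\alpha e_k^{\alpha'})/2$ for each pair of colors. The comparison of Sec. II C holds as before. Take $T=\sqrt\epsilon$.

On thick links, let $A_k$ indicate a single break. On thin links, let it indicate a unit interval that contains rungs of all the pairs $(1,2),(3,4),\dots,(N-1,N)$ and no break on $k\pm1$.

In the lower model, $\sum_\alpha s_\alpha$ is constant on lattice clusters. In the upper model, all colors can be reversed on any one cluster. Indeed, pair bridges allow this reversal, and single bridges are satisfied by (9). Each jump in time is carried out by the $N/2$ pair cuts in one of the selected unit intervals.

The variables $X_k$ have a bounded range of dependence. As $\epsilon\to\infty$, they equal 1 on thin links and 0 on thick links with probability tending uniformly to one. By the domination argument in Step 3, the lower lattice dominates independent percolation with edge density near one. The upper lattice is dominated by percolation with density near zero. The Peierls estimate gives the first inequality, and counting open paths gives the second. ∎

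## IV. Conclusions

We have bounded the strongly coupled three-color Ashkin-Teller chain by two random Ising chains with the explicit couplings (4). At strong disorder, these bounds give $\psi=1/2$ in both sectors, a finite ratio $z_3/z_2$ that is independent of $\epsilon$, and a surface exponent that varies with the concentration. The first two results contradict (3) at strong disorder and strong coupling, where the renormalization group of Refs. [4,5] was expected to be most accurate. Theorem 3 contradicts its phase diagram for even $N\ge4$ at fixed parameters.

For three colors, a missing term can be identified. On a single site, the field terms are

$$-(g+h\,\sigma^x_1\sigma^x_2\sigma^x_3)\sum_{\alpha<\alpha'}\sigma^x_\alpha\sigma^x_{\alpha'}.$$

Decimating an adjacent strong bond $K$ generates $-(3gh/2K)\,\sigma^x_1\sigma^x_2\sigma^x_3$ in second order. This operator flips the two-level system that was treated as inert. For a cluster of $\mu\ge2$ sites with weak fields and strong bonds, Theorem 1 gives $\Delta_3=\epsilon^{-1}\lambda^{2\mu}e^{O(\mu)}$. The published recursions instead give $(\lambda/\epsilon)^\mu e^{O(\mu)}$.

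Our picture is consistent with the simulations of Ref. [8], which used a classical model that is not self-dual. Such a model generically has two different drifts, and hence a product phase between two transitions. Each transition is then controlled by a single walk. This fits the roughly Ising-like exponents reported there.

The results have definite limits. At fixed $D$, the bounds do not resolve $|\delta|\lesssim1/D$ or critical chains with $L\gtrsim D^2$. They do not determine the critical behavior at the moderate couplings $1.7\le\epsilon\le5$ simulated in Ref. [8], and we have not computed the bulk magnetization exponent. We expect, but have not proved, that the two-walk description holds throughout the strong-coupling regime. The earlier recursions make $\ln\epsilon$ grow faster than the logarithmic disorder strength, so they drive the chain toward the hierarchy of scales assumed in Theorem 1.
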